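\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\perm}{\operatorname{perm}}

\begin{document}

\title{Counting coprime permutations with weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C(n)$ count the permutations $\sigma$ of $\{1,2,\dots,n\}$ in which every $j$
is coprime to $\sigma(j)$. We give a short elementary proof of Pomerance's theorem
that $n!/3.73^n<C(n)<n!/2.5^n$ for large $n$. The same proof yields the exact
exponential rate, first established by Sah and Sawhney.
\end{abstract}

\subjclass[2020]{11B75, 05A16, 15A15}
\keywords{coprime permutation, coprime matching, permanent}
\maketitle

\section{Introduction}

A coprime matching is a bijection between two sets of integers that takes each
number to one coprime to it. Pomerance and Selfridge \cite{PS} proved that
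$[n]=\{1,2,\dots,n\}$ has a coprime matching with every set of $n$ consecutive
integers. We are concerned with the number $C(n)$ of coprime matchings of $[n]$
with itself, that is, of coprime permutations. Jackson \cite{J} computed small
values, and Pomerance \cite{P} proved the following.

\begin{theorem}
\label{thm:main}
If $n$ is sufficiently large, then $n!/3.73^n<C(n)<n!/2.5^n$.
\end{theorem}

With $p$ always denoting a prime and with $0^0=1$, put
\[
b_p=\frac{(1-2/p)^{1-2/p}}{(1-1/p)^{2-2/p}}=\frac{p(p-2)^{1-2/p}}{(p-1)^{2-2/p}},
\qquad c_0=\prod_pb_p.
\]
A heuristic of McNew, reported in \cite{P}, predicts a more precise result.
It was proved by Sah and Sawhney \cite{SS}.

\begin{theorem}
\label{thm:sharp}
As $n\to\infty$, we have $C(n)=n!/(c_0+o(1))^n$.
\end{theorem}

In both papers most of the work goes into the lower bound. The proof in \cite{P}
is a greedy construction, carried out in four ranges of $\varphi(m)/m$. It needs
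numerical bounds for the distribution function of this ratio, a sieve argument
near $1$, and explicit estimates for primes. The proof in \cite{SS} sorts the
integers by their small prime factors with a sieve, splits the classes at random,
controls the pieces with Chernoff bounds, and absorbs the exceptional integers.
It then matches the pieces using regular spanning subgraphs and the
Egorychev--Falikman theorem.

This note proves both theorems without these steps. We rescale the rows and columns
of the coprimality matrix by one multiplicative function. A single divisor sum shows
that the row and column sums are then nearly equal. We make them exactly equal by
refilling a few rows indexed by large primes, and apply the inequality
$\perm(A)\ge e^{-n}$ for doubly stochastic matrices. A short counting proof of that
inequality is included. No numerical tables are needed, and we quote only three
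textbook estimates: Stirling's formula; the bound $2^{\omega(m)}=O_\epsilon(m^\epsilon)$
for $\epsilon>0$, where $\omega(m)$ counts the distinct primes dividing $m$; and
Chebyshev's theorem that there are $\gg n/\log n$ primes in $(n,2n)$.

Several ideas come from earlier work. The parity reduction is from \cite{P}, and
large primes are used to finish a matching in both \cite{PS} and \cite{P}. Our
weights are a renormalization of the local probabilities of Sah and Sawhney, who
suggested using these, over all primes, to guide a random greedy process
\cite[Section 1.2]{SS}. Estimating a permanent by scaling is the method of Linial,
Samorodnitsky, and Wigderson \cite{LSW}. Our upper bound is a counting version of
the entropy argument in \cite{SS}.

The proofs of Theorems \ref{thm:main} and \ref{thm:sharp} end in Section \ref{sec:ub}.
As a supplement, Section \ref{sec:err} shows that the weights also give an error
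term with a power saving, which answers a question raised in \cite{SS}.

\section{Preliminaries}

Let $X=\{1,3,\dots,2n-1\}$ and $Y=\{2,4,\dots,2n\}$, and let $C_0(n)$ be the number
of coprime matchings from $X$ to $Y$.

\begin{lemma}
\label{lem:parity}
We have $C(2n+3)\ge C(2n)=C_0(n)^2$.
\end{lemma}
\begin{proof}
A coprime permutation of $[2n]$ must send $Y$ onto $X$, and hence $X$ onto $Y$, so
it amounts to a pair of coprime matchings. It extends to $[2n+3]$ by the cycle
$(2n+1,2n+2,2n+3)$.
\end{proof}

The next lemma shows that Theorem \ref{thm:sharp} implies Theorem \ref{thm:main}.

\begin{lemma}
\label{lem:const}
The product defining $c_0$ converges, and $2.5<c_0<3.7$.
\end{lemma}
\begin{proof}
Each $b_p\ge1$, by the convexity of $x\log x$. Since $3^{12}=531441$ exceeds
$2^{19}=524288$, we get
\[
c_0\ge b_2b_3b_5=2\cdot\frac3{2^{4/3}}\cdot\frac{5\cdot3^{3/5}}{2^{16/5}}
=\frac52\left(\frac{3^{12}}{2^{19}}\right)^{2/15}>\frac52.
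\]
For $p>2$, the inequality $\log(1+x)\le x$ gives
\[
\log b_p=\log\frac p{p-1}+\Big(1-\frac2p\Big)\log\frac{p-2}{p-1}\le\frac2{p(p-1)}.
\]
The sum of the right side over all odd integers $\ge3$ is
$2(\frac12-\frac13+\frac14-\cdots)=2-2\log2$. Thus $c_0\le e^2/2<3.7$.
\end{proof}

The permanent of an $n\times n$ matrix $A=(a_{ij})$ is
$\perm(A)=\sum_\sigma\prod_ia_{i\sigma(i)}$, where $\sigma$ runs over the bijections
from the rows to the columns. We call $A$ doubly stochastic if its entries are
nonnegative and every row and column has sum $1$. The following weak form of van der
Waerden's permanent inequality is due to Bang and Friedland; see \cite{F} and the
survey \cite{S2}. The proof is not new: it goes through Schrijver's count of edge
colorings \cite{S1}, \cite{S2}.

\begin{lemma}
\label{lem:perm}
If $A$ is a doubly stochastic $n\times n$ matrix, then $\perm(A)\ge e^{-n}$.
\end{lemma}
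\begin{proof}
Let $m$ be a power of $2$, and consider an $m$-regular bipartite multigraph with $n$
vertices on each side. By a coloring we mean an ordered partition of its edges into
$m$ perfect matchings, parallel edges being distinguished. We claim that there are at
least $(m!^2/m^m)^n$ colorings.

This is clear for $m=1$, so let $m=2k$. At each vertex, group the $2k$ edges into
pairs in one of the $(2k)!/(2^kk!)$ possible ways. Every edge now has a partner at its
left end and a partner at its right end, so the edges are linked into closed chains
of even length. Making them alternately red and blue splits the graph into two
$k$-regular graphs, with one edge of every pair in each. A given splitting arises
from at most $k!$ pairings at each vertex. Coloring the two halves by induction, we
obtain at least
\[
\left(\frac{(2k)!}{2^kk!^2}\right)^{2n}\left(\frac{k!^2}{k^k}\right)^{2n}
=\left(\frac{m!^2}{m^m}\right)^n
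\]
colorings, as claimed.

Suppose now that the entries of $A$ are dyadic rationals. Take $m$ so large that each
$t_{ij}=ma_{ij}$ is an integer, and join row $i$ to column $j$ by $t_{ij}$ edges.
A coloring gives a sequence of $m$ bijections, exactly $t_{ij}$ of which take $i$ to
$j$. Each such sequence comes from $\prod t_{ij}!$ colorings, and it contributes
$\prod a_{ij}^{t_{ij}}=m^{-mn}\prod t_{ij}^{t_{ij}}$ to the expansion of $\perm(A)^m$.
Hence
\[
\perm(A)^m\ge\left(\frac{m!}{m^m}\right)^{2n}\prod_{i,j}\frac{t_{ij}^{t_{ij}}}{t_{ij}!}.
\]
Take $m$th roots and let $m\to\infty$. By Stirling's formula,
$\perm(A)\ge e^{-2n}\prod e^{a_{ij}}=e^{-n}$.

The general case follows by continuity. Indeed, we may first approximate $A$ by a
doubly stochastic matrix with positive entries, then move the entries outside the
last row and column to nearby dyadic rationals, and let the row and column sums
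determine the rest.
\end{proof}

\section{The weighted coprime matrix}

Let
\[
g(m)=\prod_{\substack{p\mid m\\p>2}}\frac{p-1}{p-2},\qquad
\kappa=\prod_{p>2}\frac{p(p-2)}{(p-1)^2},
\]
so that $1\le g(m)\le2^{\omega(m)}$ and $0<\kappa<1$. Define a matrix $W=(w_{ij})$,
with $i\in X$ and $j\in Y$, by
\[
w_{ij}=\begin{cases}\kappa g(i)g(j),&\text{if }\gcd(i,j)=1,\\0,&\text{otherwise.}\end{cases}
\]
A matching from $X$ to $Y$ uses each member of $[2n]$ once. So every nonzero term of
$\perm(W)$ has the same value, and
\begin{equation}
\label{eq:G}
\perm(W)=G\,C_0(n),\quad\text{where}\quad
G=\kappa^n\prod_{p>2}\Big(\frac{p-1}{p-2}\Big)^{\lfloor2n/p\rfloor}.
\end{equation}
Removing the floors gives $G\le\prod_{p>2}b_p^n=(c_0/2)^n$.

\begin{lemma}
\label{lem:sums}
Fix $0<\epsilon<1$. For all large $n$, every row sum and every column sum of $W$ is
within $n^\epsilon$ of $n$.
\end{lemma}
\begin{proof}
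Let $m\in[2n]$ index the row or column, and let $S$ be whichever of $X,Y$ does not
contain $m$. Let $h$ be the multiplicative function, supported on the odd squarefree
numbers, with $h(p)=-1$ for odd $p\mid m$ and $h(p)=1/(p-2)$ for odd $p\nmid m$.
For $j\in S$, the sum $\sum_{d\mid j}h(d)$ is $g(j)$ if $\gcd(j,m)=1$ and is $0$
otherwise. The row or column sum is therefore
\[
\kappa g(m)\sum_{d\text{ odd}}h(d)N_d,
\]
where $N_d$ is the number of multiples of $d$ in $S$. If each $N_d$ is replaced by
$n/d$, this becomes exactly $n$, because
\[
\sum_d\frac{h(d)}d
=\prod_{\substack{p\mid m\\p>2}}\frac{p-1}p\prod_{\substack{p\nmid m\\p>2}}\frac{(p-1)^2}{p(p-2)}
=\frac1{\kappa g(m)}.
\]

For odd $d$ we have $|N_d-n/d|\le1$, and $N_d=0$ when $d>2n$. So with
$\delta=\epsilon/3$, we have $|N_d-n/d|\le(2n/d)^\delta$ for all odd $d$. The error made
in the replacement is thus at most
\[
g(m)(2n)^\delta\sum_d\frac{|h(d)|}{d^\delta}
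\le4^{\omega(m)}(2n)^\delta\prod_{p>2}\Big(1+\frac1{(p-2)p^\delta}\Big)
=O_\epsilon(n^{2\delta}),
\]
which is less than $n^\epsilon$ for large $n$.
\end{proof}

\section{The lower bound}

Fix $0<\epsilon<1$, let $n$ be large, and put $E=n^\epsilon$ and
$k=\lceil2E/\kappa\rceil$. By Chebyshev's theorem we can choose a set $P\subset X$ of
$k$ primes in $(n,2n)$. These primes have no multiples in $Y$, so
$w_{ij}\ge\kappa$ for all $i\in P$ and $j\in Y$.

We construct a doubly stochastic matrix $A=(a_{ij})$. For $i\notin P$, let row $i$
of $A$ be row $i$ of $W$ divided by its sum. By Lemma \ref{lem:sums} we have
$a_{ij}\le w_{ij}/(n-E)$ in these rows, and for each $j\in Y$,
\[
s_j:=\sum_{i\notin P}a_{ij}\le\frac{n+E-k\kappa}{n-E}\le1.
\]
For $i\in P$, put $a_{ij}=(1-s_j)/k$. Every column now has sum $1$, and so does every
row, since $\sum_js_j=n-k$.

In the rows $i\in P$ we have $a_{ij}\le1/k\le\kappa\le w_{ij}$. Comparing $A$ with $W$
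row by row and applying Lemma \ref{lem:perm}, we find that
\[
\perm(W)\ge(n-E)^{n-k}\perm(A)\ge(n-E)^{n-k}e^{-n}=n!\,e^{O(E\log n)}.
\]
By \eqref{eq:G}, it follows that $C_0(n)\ge n!\,(2/c_0)^ne^{O(E\log n)}$. Since
$4^nn!^2\ge(2n)!$, Lemma \ref{lem:parity} gives
\begin{equation}
\label{eq:lower}
C(N)\ge N!\,c_0^{-N}\exp\big(O(N^\epsilon\log N)\big)
\end{equation}
for $N=2n$ and for $N=2n+3$, and so for all large $N$. This is the lower bound in
Theorem \ref{thm:sharp}.

\section{The upper bound}
\label{sec:ub}

Fix a squarefree integer $Q$, on which the implied constants in this section may
depend. For $p\mid Q$, let $\rho_p$ be the proportion of permutations of $[n]$ that
send no multiple of $p$ to a multiple of $p$. With $t=\lfloor n/p\rfloor$, Stirling's
formula gives
\[
\rho_p=\frac{(n-t)!^2}{n!\,(n-2t)!}=b_p^{-n}n^{O(1)}.
\]

Call the sequence $(\sigma(1),\dots,\sigma(n))$, reduced mod $q$, the pattern of
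$\sigma$ mod $q$. Every pattern that occurs belongs to the same number of permutations,
namely the product of the factorials of the sizes of the residue classes mod $q$ in $[n]$.

The condition defining $\rho_p$ depends only on the pattern mod $p$. So it holds for
a proportion $\rho_p$ of the patterns that occur, and coprime permutations have at
most $\rho_pp^n$ patterns mod $p$. By the Chinese remainder theorem, they have at most
$Q^n\prod_{p\mid Q}\rho_p$ patterns mod $Q$. Each of these belongs to at most
$(\lceil n/Q\rceil!)^Q=n!\,Q^{-n}n^{O(1)}$ permutations. Therefore
\[
C(n)\le n!\,n^{O(1)}\prod_{p\mid Q}b_p^{-n}.
\]

We may choose $Q$ so that $\prod_{p\mid Q}b_p$ is as close to $c_0$ as we like.
Together with \eqref{eq:lower} this proves Theorem \ref{thm:sharp}, and by Lemma
\ref{lem:const} it proves Theorem \ref{thm:main}. (For the latter, $Q=30$ is enough.)

\section{The error term}
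\label{sec:err}

Sah and Sawhney bound the $o(1)$ in Theorem \ref{thm:sharp} by
$\exp(-c\sqrt{\log n\log\log n})$ for some $c>0$, and in \cite[Section 1.2]{SS} they
raise the question of whether a power of $n$ can be saved. The bound \eqref{eq:lower}
already has such a saving. To match it we quote one more result, Br\'egman's theorem
\cite{B}, in the following form: an $n\times n$ matrix of zeros and ones with at most
$r$ ones in each column has permanent at most $r!^{n/r}$. Extending such bounds to
nonnegative matrices, as we do below, is a known device; compare \cite{So}.

\begin{theorem}
For each fixed $\epsilon>0$, we have $C(n)=n!\,c_0^{-n}\exp(O(n^\epsilon))$.
\end{theorem}
\begin{proof}
Assume that $\epsilon<1$, let $n$ be large, and put $E=n^\epsilon$. Let $D$ count the
one-to-one maps $f:Y\setminus\{2n\}\to X$ with each $\gcd(j,f(j))=1$. A coprime
permutation $\sigma$ of $[2n-1]$ or of $[2n]$ is determined by the restrictions of
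$\sigma$ and $\sigma^{-1}$ to $Y\setminus\{2n\}$. So both $C(2n-1)$ and $C(2n)$ are at
most $D^2$.

Form $W'$ from $W$ by replacing the column indexed by $2n$ with a copy of the column
indexed by $2$, which has no zero entry. Then $\perm(W')=DG/g(2n)$, where $g(2n)\le2n$.
Removing the floors in \eqref{eq:G} changes $\log G$ by at most
\[
\sum_{p>2}\frac{\min\{1,2n/p\}}{p-2}=O(\log n),
\]
so $D=\perm(W')(2/c_0)^nn^{O(1)}$.

Let $r=\lceil n/E\rceil+1$. Since $w_{ij}\le2^{\omega(i)+\omega(j)}\le E$, each column
of $W'/E$ lies in $[0,1]^n$, and by Lemma \ref{lem:sums} its sum is at most $r$. It is
therefore a convex combination of vectors of zeros and ones with at most $r$ ones.
The permanent is linear in each column, so Br\'egman's theorem and the inequality
$rE\le n+2E$ give
\[
\perm(W')\le E^nr!^{n/r}=(rE/e)^ne^{O(E\log n)}\le n!\,e^{O(E\log n)}.
\]
As $4^nn!^2=(2n)!\,n^{O(1)}$, we obtain the reverse of \eqref{eq:lower} for $N=2n-1$
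and $N=2n$. Since $\epsilon$ is arbitrary, the factor $\log N$ may be dropped.
\end{proof}

\end{document}
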